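\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Disc}{Disc}

\title[Zsigmondy bounds uniform in the degree]{The $abc$-Conjecture bounds unicritical Zsigmondy sets uniformly in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only the $abc$-Conjecture for a number field $K$, we bound the Zsigmondy sets of all polynomials $(x-\gamma)^d+c\in K[x]$ with $c\ne0$ and $d\ge2$. No integrality is required, the constants do not depend on $d$, and the bound on the largest element has the optimal main term. The bound on the number of elements is exponentially smaller. We give extensions to arbitrary polynomials and to rational maps. We also deduce the Height Uniformity Conjecture for hyperelliptic curves from the $abc$-Conjecture in bounded degree.
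\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a map $f\in K(x)$ of degree $d\ge2$, and a point $\alpha\in\PP^1(K)$ that is \emph{wandering}, meaning that its forward orbit is infinite. A prime $\p$ of $K$ \emph{divides} $y\in K^*$ if $v_\p(y)>0$. It is a \emph{primitive prime divisor} of $f^n(\alpha)\in K^*$ if it divides $f^n(\alpha)$ but none of the terms $f^m(\alpha)\in K^*$ with $1\le m<n$. The \emph{Zsigmondy set} $Z(f,\alpha)$ consists of the $n\ge2$ for which there is no such prime, including those with $f^n(\alpha)\in\{0,\infty\}$.

Unconditional finiteness theorems for $Z(f,\alpha)$ are known in special situations, for example when $0$ is preperiodic \cite{IS}, or for the critical orbit of $x^d+c$ over $\Q$ \cite{Kr}. Gratton, Nguyen and Tucker \cite{GNT} derived a general finiteness theorem from the $abc$-Conjecture. Their proof passes through a Belyi map depending on $f$, so it is not uniform in $f$. Looper \cite{L1} obtained uniform bounds inside the family
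\[
U_d=\{(x-\gamma)^d+c:\ \gamma,c\in K,\ c\neq0\},\qquad\text{in terms of}\quad \nu(f)=\frac{h(\gamma)}{\max\{1,h(c-\gamma)\}}.
\]
Her Theorem 1.1 assumes the $abc$-Conjecture for $K$ and that $c-\gamma\in\mathcal O_K$. It provides a primitive prime divisor of multiplicity $1$ for $n>D_1\log^+\nu(f)+D_2$, where $D_1,D_2$ depend on $K$ and $d$. For $d=2$ it also assumes the Height Uniformity Conjecture (Conjecture \ref{conj:HU} below), and that $K$ is $\Q$ or imaginary quadratic.

Our main result is the following. Put $\mu(f)=\log_d\max\{1,\nu(f)\}$.

\begin{thm}\label{thm:main}
Assume the $abc$-Conjecture for $K$. There is a constant $C$, depending only on $K$, such that the following hold for all $d\ge2$, all $f\in U_d$ and all wandering $\alpha\in K$.
\begin{enumerate}
\item[(a)] $f^n(\alpha)$ has a primitive prime divisor for every $n>\mu(f)+\log_d(1+\mu(f))+C$.
\item[(b)] $\#Z(f,\alpha)\le2\log_d(1+\mu(f))+C$.
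\item[(c)] If $d\ge3$, the prime in \textup{(a)} can be chosen of multiplicity $1$. Here, in the single case $d=3$, $f(0)=0$, we also assume the $abc$-Conjecture for $K(\sqrt{-3})$.
\item[(d)] If $d=2$, $f\ne x^2+4x$, and the Height Uniformity Conjecture holds, the prime in \textup{(a)} can again be chosen of multiplicity $1$.
\end{enumerate}
\end{thm}

For instance, a single constant $C(K)$ bounds every element of $Z(x^d+c,\alpha)$, for all $d\ge2$, all $c\in K^*$ and all wandering $\alpha$. The main term in (a) cannot be lowered. Indeed, as in \cite[Theorem 6.3]{L1}, take $g=x^d+1$, $\alpha=\gamma=-g^n(0)$ and $c=\gamma+1$, where $n\ge2$. Then $n\in Z(f,\alpha)$ and $n\ge\mu(f)$, and $\mu(f)\to\infty$ with $n$. Part (b) shows that the \emph{number} of exceptions is nevertheless of order at most $\log\log\nu(f)$.

\begin{rmk}
The provisos in (c) and (d) concern maps fixing $0$. The proof of \cite[Proposition 4.3]{L1} needs $f^k(0)\neq0$, so it does not cover such maps, and $x^2+4x=(x+2)^2-4$ must in fact be excluded from \cite[Theorem 1.1]{L1}. For this map $f^n(\alpha)=f^{n-1}(\alpha)(f^{n-2}(\alpha)+2)^2$, so every primitive prime divisor of $f^n(1)$, $n\ge2$, has even multiplicity.
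\end{rmk}

The method is not confined to unicritical maps. Recall that $0$ is \emph{exceptional} for $f$ if it has only finitely many iterated preimages; for a polynomial this means $f=ax^d$. Following \cite{GNT}, we call $f$ \emph{dynamically ramified} if only finitely many points are simple zeros of an iterate of $f$.

\begin{thm}\label{thm:general}
Let $f\in K(x)$ have degree $d\ge2$, with $0$ not exceptional, and let $\alpha\in\PP^1(K)$ be wandering. Put $T=\log_d^+\bigl((1+h(f))/\hh_f(\alpha)\bigr)$. Suppose that either
\begin{enumerate}
\item[(i)] the $abc$-Conjecture holds for $K$, and $f$ has a critical point in $\PP^1(K)$, as every polynomial does; or
\item[(ii)] the $abc$-Conjecture holds in bounded degree \textup{(Conjecture \ref{conj:bd})}.
\end{enumerate}
Then $f^n(\alpha)$ has a primitive prime divisor for all $n>T+\log_d(1+T)+C(K,d)$. Under \textup{(ii)}, if $f$ is a polynomial that is not dynamically ramified, this prime can be chosen of multiplicity $1$.
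\end{thm}

Every monic polynomial can be written uniquely as $f(x)=g(x-\gamma)+\gamma$, where $g$ is monic and \emph{centered}, that is, without a term of degree $d-1$. Setting $\nu(f)=h(\gamma)/\max\{1,h(g)\}$ extends the definitions of $\nu$ and $\mu$.

\begin{cor}\label{cor:monic}
Assume the $abc$-Conjecture for $K$. Parts \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main} hold, with $C=C(K,d,s)$, for every monic $f\ne x^d$ of degree $d$ such that $g$ has integral coefficients outside a set of $s$ primes.
\end{cor}

The extra conjecture in Theorem \ref{thm:main}(d) turns out to follow from a standard form of $abc$.

\begin{thm}\label{thm:HU}
The $abc$-Conjecture in bounded degree implies the Height Uniformity Conjecture \ref{conj:HU}.
\end{thm}

In \S\ref{sec:gal} we use this to extend the quadratic case of Looper's theorem on arboreal Galois representations to every number field.

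Three questions are left open. We do not know whether (d) follows from the $abc$-Conjecture for $K$ alone, whether the terms $\log_d(1+\mu(f))$ can be dropped, or whether the dependence on $s$ in Corollary \ref{cor:monic} can be removed without further conjectures.

The integrality hypothesis enters \cite{L1} through Ingram's lower bound for canonical heights \cite{In}, which we replace in \S\ref{sec:height}. The strategy there is to show that points of small height equidistribute at the bad places and that their differences are nearly units elsewhere. It is due to Looper \cite{L3,L4}, who combined it with the stronger $abcd$-Conjecture; for $x^d+c$ with $d\ge5$ she needs only $abc$. For preperiodic points of $x^d+c$, Doyle and Hindes \cite{DH} obtained conditional bounds independent of $d$, and Zhang \cite{Zh} has proved unconditional bounds for each $d\ge4$. In \S\ref{sec:abc} we replace Belyi maps by maps of bounded degree, so that all error terms are linear in $h(f)$. Multiplicity $1$ and Theorem \ref{thm:HU} are the subject of \S\ref{sec:HU}, and \S\ref{sec:zsig} completes the proofs.

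\section{Preliminaries}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Thus $h(y)=\sum_vn_v\log^+|y|_v$. The height of a rational function is the projective height of the list of coefficients of its numerator and denominator, so that $h(x^d+a)=h(a)$. The canonical height is $\hh_f(y)=\lim d^{-n}h(f^n(y))$.

Let $N_\p=\log\#(\mathcal O_K/\p)/[K:\Q]$, and call $\sum_{\p\in S}N_\p$ the \emph{weight} of a set $S$ of primes. In a finite extension of $K$, the primes above $S$ have weight at most that of $S$. We write
\[
r(y),\quad r_1(y),\quad r_{\ge3}(y),\quad r_{\rm odd}(y),\quad r_\infty(y)
\]
for the weights of the sets of primes at which $v_\p(y)$ is, respectively, positive, equal to $1$, at least $3$, odd, and negative. For $y\in K^*$ the product formula gives $\sum_{v_\p(y)>0}v_\p(y)N_\p\le h(y)$. Hence $r(y),r_\infty(y)\le h(y)$, and
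\begin{equation}\label{eq:r1}
r_1(y)-r_{\ge3}(y)\ge2r(y)-h(y).
\end{equation}
For $z\in K\setminus\{0,1\}$, let $\rad(z)=\rad_K(z)$ be the weight of the set of primes at which $z$ or $1-z$ is not a unit.

\begin{conj}[$abc$ for $K$]\label{conj:abc}
For each $\epsilon>0$ we have $(1-\epsilon)h(z)\le\rad_K(z)+C(K,\epsilon)$ for all $z\in K\setminus\{0,1\}$.
\end{conj}

\begin{conj}[$abc$ in bounded degree]\label{conj:bd}
For each $\epsilon>0$ and $m\ge1$ we have
\[
(1-\epsilon)h(z)\le\rad_L(z)+C(m,\epsilon)\,(1+\log|\Disc L|)
\]
for all number fields $L$ of degree at most $m$ and all $z\in L\setminus\{0,1\}$.
\end{conj}

Conjecture \ref{conj:bd} implies Conjecture \ref{conj:abc}. It is a weak form of the uniform $abc$-Conjecture of \cite{GS}.

We use the following standard facts freely; see \cite[Chapters 1, 2 and Appendix B]{BG} and \cite[Chapter 3]{Si}. The implied constants depend only on $K$ and the degrees involved.
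\begin{itemize}
\item For a rational function $\varphi$ we have $h(\varphi(y))=(\deg\varphi)h(y)+O(1+h(\varphi))$. Consequently $|\hh_f-h|\ll1+h(f)$.
\item The roots and the monic factors of a polynomial $F$ have height $O(1+h(F))$.
\item Two distinct points $y,y'\in\PP^1(\overline K)$ are congruent modulo a prime above $\p$ only for $\p$ in a set of weight $O(1+h(y)+h(y'))$. The primes of bad reduction of $f$ have weight $O(1+h(f))$.
\item If $L/K$ is unramified outside a set of weight $W$, then $\log|\Disc L|\ll1+W$.
\end{itemize}

For a polynomial $g$ of degree $d$, let $G_v(y)=\lim d^{-n}\log^+|g^n(y)|_v$. Then $G_v\ge0$, $G_v\circ g=dG_v$ and $\sum_vn_vG_v=\hh_g$.

\begin{lem}\label{lem:local}
Let $g=x^d+a$ and $\rho_v=\frac1d\log^+|a|_v$. Then $|\hh_g-h|\le1+h(a)$, and
\[
\log^+|y|_v\le\max\{\rho_v,G_v(y)\}+\log^+|2|_v .
\]
\end{lem}

\begin{proof}
The first bound follows by telescoping $|h(g(y))-dh(y)|\le h(a)+\log2$. If $v$ is finite and $|y|_v>e^{\rho_v}$, then $G_v(y)=\log|y|_v$. If $v$ is archimedean and $|y|_v>2e^{\rho_v}$, then $|g(y)|_v\ge|y|_v^d/2\ge|y|_v$, and iteration gives $G_v(y)\ge\log|y|_v-\log2$.
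\end{proof}

\section{Lower bounds for the canonical height}\label{sec:height}

In this section $x_0\in K$ is wandering for $g$, and we write $x_i=g^i(x_0)$ and $\hh=\hh_g(x_0)$.

\begin{prop}\label{prop:lang}
Assume the $abc$-Conjecture for $K$. There is a constant $b=b(K)>0$ such that $\hh\ge d^{-b}(1+h(a))$ for all $d\ge2$, all $g=x^d+a\in K[x]$ and all wandering $x_0\in K$.
\end{prop}

\begin{proof}
It suffices to find $C=C(K)\ge1$ with
\begin{equation}\label{eq:goal}
h(a)\le C(d^4\hh+1).
\end{equation}
Indeed, this settles the case $h(a)\ge2C$. If $h(a)<2C$, let $J$ be the number of elements of $K$ of height at most $2C+2$. Some $x_j$ with $j\le J$ has larger height, and so $d^J\hh\ge1$ by Lemma \ref{lem:local}.

Suppose first that $d\ge8$; compare \cite{L3,DH}. After moving at most two steps along the orbit, we may assume $x_0x_1\ne0$. Put $H=h(a)/d$ and $t=\hh_g(x_2)+1$. Lemma \ref{lem:local} gives $h(1:x_0:x_1:x_2)\le H+t$. Let
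\[
z=(x_0/x_1)^d,\qquad 1-z=(x_2-x_1)/x_1^d .
\]
A prime counted by $\rad(z)$ is a pole of one of $x_0,x_1,x_2$, or it divides one of $x_0$, $x_1$, $x_2-x_1$. Hence $\rad(z)\le4H+5t$. Since $x_1^d=x_2-a$, we also have $h(z)\ge(d-2)H-5t$. We apply Conjecture \ref{conj:abc} with $\epsilon=1/10$. As $\frac9{10}(d-2)-4\ge d/6$, we get $h(a)\le60t+O(1)$, which gives \eqref{eq:goal}.

Now let $2\le d\le7$. We shall choose integers $k$, $W\ge4k$, $N$ and $M$, in this order and depending only on $d$. Implied constants may depend on these and on $K$. Only the $x_i$ with $i\le N+W$ will occur.

Put $c_v=1$ if $v$ is archimedean or divides $d$, and $c_v=0$ otherwise. Set
\[
t_v=G_v(x_0)+c_v,\qquad t=\sum_vn_vt_v,\qquad V=\{v:\rho_v>Mt_v\},\qquad H=\sum_{v\in V}n_v\rho_v .
\]
Then $1\le t\le\hh+O(1)$ and $h(a)\le d(H+Mt)$, so we must prove $H=O(t)$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:outside}
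\log^+|x_i|_v=O(t_v)\qquad(v\notin V).
\end{equation}

\emph{Step 1: itineraries.} Fix $v\in V$, extend it to $\overline K$, and let $\Omega$ be the set of roots of $g$. These have absolute value $e^{\rho_v}$ and mutual distances $e^{\rho_v+O(c_v)}$. Taking $M\ge d^{N+W}$, we have $\log|x_i|_v\le\rho_v+c_v$ by Lemma \ref{lem:local}.

Let $y$ be one of the $x_i$ with $i<N+W$, or its negative if $d=2$. Since $|g(y)|_v=\prod_{\omega\in\Omega}|y-\omega|_v$, the root $s(y)\in\Omega$ nearest to $y$ satisfies
\[
\log|y/s(y)-1|_v\le-(d-1)\rho_v+O(c_v).
\]
The implied constant here depends only on $d$. So for $M$ large we obtain three conclusions.
\begin{itemize}
\item If $v=\p$ is finite, then $|x_0|_v=e^{\rho_v}>1$, and therefore $N_\p\le n_v\rho_v$.
\item If $s(y)\ne s(y')$, then $\log|y-y'|_v=\rho_v+O(c_v)$.
\item If $y\neq y'$ and $s(y)=s(y')=\omega$, then $\sum_jy^jy'^{\,d-1-j}$ is close to $d\omega^{d-1}$, and so $\log|g(y)-g(y')|_v=\log|y-y'|_v+(d-1)\rho_v+O(c_v)$.
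\end{itemize}
Call $s(y),s(g(y)),\dots$ the \emph{itinerary} of $y$ at $v$. Let $\lambda_j(y,y')$ be the minimum of $j$ and the length of the common initial segment of the itineraries of $y$ and $y'$. By induction,
\begin{equation}\label{eq:dist}
\log|y-y'|_v\le\rho_v\bigl(1-(d-1)\lambda_j(y,y')\bigr)+O(c_v),
\end{equation}
with equality up to $O(c_v)$ when $\lambda_j(y,y')<j$. For bounded orbits, compare \cite[\S2.1]{Zh}.

\emph{Step 2: a choice of quadruples.} For $0\le i<N$, put
\[
Y_i=\begin{cases}(x_i,\ x_{i+k},\ x_{i+2k},\ x_{i+3k})&\text{if }d\ge3,\\ (x_i,\ x_{i+1},\ -x_{i+2},\ x_{i+3})&\text{if }d=2.\end{cases}
\]
The four entries are distinct, because their images under $g$ are. Let $\Lambda$ be the sum of $\lambda_k$ over the six pairs of entries. Let $\ell$ be the number of nonempty words of length at most $k$ that begin exactly two of the four itineraries. Both are functions of the first $4k$ letters of the itinerary of $x_i$. We regard them as functions on $\Omega^{4k}$, and write $\EE$ for the uniform mean.

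Any two entries agree in their first $j\le k$ letters with probability $d^{-j}$. Hence $(d-1)\EE\Lambda\to6$ as $k\to\infty$. We claim that
\begin{equation}\label{eq:three}
\lim_{k\to\infty}(d-1)\EE\ell>3 .
\end{equation}
For $d\ge3$ the four initial segments of length $k$ are independent, so the limit is
\[
6(d-1)\sum_{j\ge1}d^{-j}(1-d^{-j})^2=6\Bigl(1-\frac2{d+1}+\frac1{d^2+d+1}\Bigr)>3 .
\]
For $d=2$ this expression is only $20/7$, which is why we chose $Y_i$ differently. In that case the itineraries are
\[
I_0=s_0s_1s_2\dots,\qquad I_1=s_1s_2s_3\dots,\qquad I_2=(-s_2)s_3s_4\dots,\qquad I_3=s_3s_4s_5\dots,
\]
with independent uniform signs $s_j$. The probabilities that given itineraries agree in their first $j$ letters are as follows.
\[
\begin{array}{l|ccc}
&j=1&j=2&j\ge3\\\hline
I_0,I_1,I_2&1/4&0&0\\
I_1,I_2,I_3&1/4&0&0\\
I_0,I_2,I_3&1/4&1/16&0\\
I_0,I_1,I_3&1/4&1/16&2^{-j-2}\\
I_0,I_1,I_2,I_3&1/8&0&0
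\end{array}
\]
Summed over $j$, the first four rows total $19/16$. For $0\le u\le4$, the number $\binom u2-3\binom u3+6\binom u4$ is $1$ if $u=2$ and $0$ otherwise. So the limit is $6-3\cdot\frac{19}{16}+6\cdot\frac18=\frac{51}{16}$, and \eqref{eq:three} is proved.

We can therefore fix $k$ and $\epsilon\in(0,1)$ such that the function
\[
\Phi=\tfrac13(1-\epsilon)(d-1)\ell+(d-1)\Lambda-7
\]
on $\Omega^{4k}$ has mean $\delta>0$. Write $\ell_{v,i}$, $\Lambda_{v,i}$, $\Phi_{v,i}$ for the values on the itinerary of $x_i$ at $v$.

\emph{Step 3: the $abc$ inequality.} For $Y_i=(y_1,y_2,y_3,y_4)$, the numbers
\[
\Delta_1=(y_1-y_2)(y_3-y_4),\quad\Delta_2=(y_1-y_3)(y_4-y_2),\quad\Delta_3=(y_1-y_4)(y_2-y_3)
\]
have sum $0$. Put $z=-\Delta_1/\Delta_3$, $\Delta=\Delta_1\Delta_2\Delta_3$ and $E_v=3\max_j\log|\Delta_j|_v-\log|\Delta|_v$. Then $E_v\ge\log|\Delta_j/\Delta_{j'}|_v$ for all $j,j'$, and $\sum_vn_vE_v=3h(z)+O(1)$.

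Let $v\in V$ have $\ell_{v,i}>0$. Relabel so that some word of length at most $k$ begins the itineraries of $y_1$ and $y_2$ only. Then \eqref{eq:dist}, with $j=k$, is an equality for the pairs $(y_1,y_3)$ and $(y_2,y_4)$. Hence
\[
E_v\ge(d-1)\rho_v\bigl(\lambda_k(y_1,y_2)+\lambda_k(y_3,y_4)-\lambda_k(y_1,y_3)-\lambda_k(y_2,y_4)\bigr)-O(c_v).
\]
A word that begins exactly two itineraries must begin those of $y_1,y_2$ or those of $y_3,y_4$, so it contributes $1$ to the bracket. Every other word contributes $0$. Thus the bracket equals $\ell_{v,i}$, and
\[
h(z)\ge\tfrac13(d-1)\sum_{v\in V}n_v\rho_v\ell_{v,i}-O(t).
\]

The primes in $V$ contribute at most $H$ to $\rad(z)$. A prime $v\notin V$ contributes at most $n_vE_v$, and $0\le E_v\le-\log|\Delta|_v+O(t_v)$ for all $v\notin V$ by \eqref{eq:outside}. The product formula and \eqref{eq:dist} give
\[
\rad(z)\le H+\sum_{v\in V}n_v\log|\Delta|_v+O(t)\le\sum_{v\in V}n_v\rho_v\bigl(7-(d-1)\Lambda_{v,i}\bigr)+O(t).
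\]
Conjecture \ref{conj:abc} now yields
\begin{equation}\label{eq:Phi}
\sum_{v\in V}n_v\rho_v\Phi_{v,i}\le O(t)\qquad(0\le i<N).
\end{equation}

\emph{Step 4: equidistribution.} Let $p_v(w)$ be the proportion of $i<N$ for which the itinerary of $x_i$ at $v$ begins with the word $w$. The proportion of pairs $i\ne i'$ whose itineraries agree in the first $j$ letters is at least
\[
\sum_{w\in\Omega^j}p_v(w)^2-\frac1N=d^{-j}+\sum_{w\in\Omega^j}(p_v(w)-d^{-j})^2-\frac1N .
\]
Let $\sigma_v$ denote the sum on the right for $j=4k$. Average the product formula for $x_i-x_{i'}$ over all pairs, using \eqref{eq:outside}, and \eqref{eq:dist} with $j=W$. This gives
\[
\sum_{v\in V}n_v\rho_v\sigma_v\le(d^{-W}+W/N)H+O(t).
\]
Put $A=\sum_w\Phi(w)^2$. By the Cauchy--Schwarz inequality,
\[
\frac1N\sum_{i<N}\Phi_{v,i}\ge\delta-\sqrt{A\sigma_v}\ge\frac\delta2-\frac{A\sigma_v}{2\delta}.
\]
Choose $W$, and then $N$, so that $A(d^{-W}+W/N)\le\delta^2/2$. Averaging \eqref{eq:Phi} over $i$ gives $\delta H/4\le O(t)$, as required.
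\end{proof}

For Corollary \ref{cor:monic} we need an unconditional bound of the kind proved in \cite{In,L2}. We include a short proof in our normalization.

\begin{lem}\label{lem:langs}
Let $g=x^d+\sum_{j\le d-2}a_jx^j\in K[x]$ have integral coefficients outside $s$ primes. Then $\hh\ge d^{-b}(1+h(g))$ with $b=b(K,d,s)>0$.
\end{lem}

\begin{proof}
Let $c_v$ and $t_v$ be as above, and put $\rho_v=\max_j\frac1{d-j}\log^+|a_j|_v$, so that $h(g)\le d\sum_vn_v\rho_v$. As in Lemma \ref{lem:local}, $\log^+|y|_v\le\rho_v+G_v(y)+O(c_v)$. For a large constant $M$, let $V=\{v:\rho_v>Mc_v\}$. This set has at most $s+[K:\Q]$ elements.

Let $v\in V$ and $y\in K$. Each root $\theta$ of $g$ has $\log|\theta|_v\le\rho_v+O(c_v)$. So passing from $g$ to $g-\theta$ changes $\rho_v$ by $O(c_v)$, and the largest root of $g-\theta$ has absolute value $e^{\rho_v+O(c_v)}$. The roots of $g-\theta$ have sum $0$, so one of them is at distance at least $e^{\rho_v-O(c_v)}$ from $y$. Let $D$ be the distance from $y$ to the nearest root of $g\circ g=\prod_\theta(g-\theta)$. Then
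\[
d\rho_v+(d^2-d)\log D\le\log|g(g(y))|_v+O(c_v)\le\rho_v+d^2G_v(y)+O(c_v),
\]
so $\log D\le-\rho_v/d+O(G_v(y)+c_v)$.

Among the first $d^{2\#V}+1$ points of the orbit there are two, $x_i\ne x_{i'}$, having the same nearest root at every $v\in V$. Then $\log|x_i-x_{i'}|_v\le-\rho_v/d+O(t_v)$ at every place, trivially so outside $V$. The product formula gives $h(g)\ll\hh+1$, and we conclude as after \eqref{eq:goal}.
\end{proof}

\section{The $abc$-Conjecture and prime divisors of polynomial values}\label{sec:abc}

Our first lemma is the inequality underlying \cite[Proposition 4.2]{L1}.

\begin{lem}\label{lem:uni}
Assume the $abc$-Conjecture for $K$. If $y\in K$, $c\in K^*$ and $w=y^d+c\ne0$, then
\[
r_1(w)\ge\bigl(\tfrac{11}{12}d-2\bigr)h(y)-O\bigl(1+h(c)+r_\infty(y)\bigr),
\]
with an implied constant depending only on $K$.
\end{lem}

\begin{proof}
We may assume $y\ne0$. For $z=-y^d/c$ we have $1-z=w/c$ and $h(z)\ge dh(y)-h(c)$. Also $\rad(z)\le r(w)+h(y)+r_\infty(y)+2h(c)$. Apply Conjecture \ref{conj:abc} with $\epsilon=1/24$, and then \eqref{eq:r1} with $h(w)\le dh(y)+h(c)+\log2$.
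\end{proof}

For a fixed polynomial $P$, Belyi maps give a sharp lower bound for $r(P(x))$ \cite{El,Gr}. The next two lemmas give up part of the main term in exchange for an error that is linear in $h(P)$. In both, $P\in K[X]$ is monic and squarefree of degree $q\ge2$, the point $x\in K$ is not a root of $P$, and $B\ge1+h(P)$. Implied constants depend on $K$, $q$ and $\epsilon>0$.

\begin{lem}\label{lem:rad}
Assume the $abc$-Conjecture for $K$. Then
\[
r(P(x))+r_\infty(x)\ge(1-\epsilon)h(x)-O(B).
\]
If $\beta\in K\setminus\{x\}$ satisfies $P(\beta)\ne0$ and $h(\beta)\le B$, the same holds with $r(x-\beta)$ in place of $r_\infty(x)$.
\end{lem}

\begin{proof}
After a translation of height $O(B)$ we may assume that $P$ is centered. As $P\neq X^q$, we can write $P=X^q+X^{q-j}R(X)$, where $2\le j\le q$, $R(0)\ne0$ and $\deg R\le j-2$. If $xR(x)=0$, then $h(x)=O(B)$ and we are done. Otherwise let
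\[
z=-R(x)/x^j,\qquad1-z=P(x)/x^q .
\]
Then $h(z)=jh(x)+O(B)$, while
\[
\rad(z)\le r(R(x))+r(x)+r_\infty(x)+r(P(x))+O(B).
\]
The first two terms total at most $(j-1)h(x)+O(B)$. Apply Conjecture \ref{conj:abc} with $\epsilon/q$.

For the second assertion, apply the first to $P^*(Y)=Y^qP(\beta+1/Y)/P(\beta)$ at $y=1/(x-\beta)$. Outside a set of weight $O(B)$, the polynomial $P^*$ is integral with unit constant term. At such a prime dividing $P^*(y)$, the number $y$ is a unit, so the prime divides $P(x)$.
\end{proof}

\begin{lem}\label{lem:radbd}
Assume Conjecture \ref{conj:bd}. If $q\ge3$, then $r(P(x))\ge(1-\epsilon)h(x)-O(B)$. For all $q\ge2$,
\begin{equation}\label{eq:half}
2r(P(x))\ge(q-\epsilon)h(x)-O(B+r_\infty(x)).
\end{equation}
\end{lem}

\begin{proof}
Let $L$ be the splitting field of $P$, so that $\log|\Disc L|\ll B$, and let $\theta_1,\dots,\theta_q$ be the roots. Outside a set of weight $O(B)$, the roots are integral and their differences are units. Writing $r_L$ for $r$ computed in $L$, we deduce
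\[
\sum_ir_L(x-\theta_i)\le r(P(x))+O(B).
\]
The cross-ratio of $x,\theta_1,\theta_2,\theta_3$ has height $h(x)+O(B)$ and radical at most $\sum_{i\le3}r_L(x-\theta_i)+O(B)$. This proves the first claim. Applying the conjecture to $(x-\theta_i)/(\theta_j-\theta_i)$ gives
\[
(1-\epsilon/q)h(x)\le r_L(x-\theta_i)+r_L(x-\theta_j)+r_\infty(x)+O(B).
\]
Averaging over $i\ne j$ proves \eqref{eq:half}.
\end{proof}

When $q=2$, Lemma \ref{lem:rad} shows that \eqref{eq:half} needs only the $abc$-Conjecture for $K$.

We turn to orbits. Let $f\in K(x)$ have degree $d\ge2$, let $\alpha$ be wandering, and write
\[
w_n=f^n(\alpha),\qquad\hh=\hh_f(\alpha),\qquad B=1+h(f).
\]
Thus $h(w_n)=d^n\hh+O(B)$. If $f$ is a polynomial, a pole of $w_n$ is a pole of $\alpha$ or of a coefficient, so
\begin{equation}\label{eq:poles}
r_\infty(w_n)\ll B+\hh .
\end{equation}
Let $\Theta_e$ be the set of $\theta\in\PP^1(\overline K)$ with $f^e(\theta)=0$ and $f^j(\theta)\ne0$ for $0\le j<e$. A monic squarefree $P\in K[X]$ is \emph{admissible of level $e$} if its roots lie in $\Theta_e$ and are not periodic. It is \emph{unramified} if, in addition, its roots are simple zeros of $f^e$. The roots of an admissible $P$ do not lie in the forward orbit of $0$, and $h(P)\ll_{d,e}B$.

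\begin{lem}\label{lem:adm}
Let $\beta\in\PP^1(K)$. If $0$ is not exceptional, there is an admissible $P$ of level at most $6d$ and degree at least $5$ that does not have $\beta$ as a root. If $f$ is not dynamically ramified, $P$ can be chosen unramified.
\end{lem}

\begin{proof}
The sets $\Theta_e$ are nonempty, disjoint and Galois stable, and $\Theta_{e+1}=f^{-1}(\Theta_e)\setminus\{0\}$. So $\#\Theta_{e+1}=d\,\#\Theta_e$ unless $\Theta_e$ contains $f(0)$ or a critical value. This happens for at most $2d-1$ values of $e$. Three consecutive values below $6d$ avoid these, and hence $\#\Theta_e\ge8$ for some $e\le6d$.

Since $f^e$ is injective on periodic points, $\Theta_e$ contains at most one of them. Removing it, $\infty$ and $\beta$ leaves a Galois stable set of at least five points. For the last claim, argue in the same way with the set of simple zeros of $f^e$ in $\Theta_e$.
\end{proof}

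The next result is a uniform version of \cite[Proposition 5.1]{GNT}. It allows $0$ to be periodic.

\begin{prop}\label{prop:old}
Let $P$ be admissible of level $e<n$, and let $\delta>0$. Suppose that $w_n\ne0$, and that $x=w_{n-e}$ lies in $K$ and is not a root of $P$. There is a set $S$ of primes, of weight at most $\delta d^n\hh+O_{K,d,e,\delta}(nB)$, such that every $\p\notin S$ dividing $P(x)$ is a primitive prime divisor of $w_n$. If $P$ is unramified, then also $v_\p(w_n)=v_\p(P(x))$ for these $\p$.
\end{prop}

\begin{proof}
Fix $k\ge e$ with $2d^{-k}\le\delta$. Put into $S$ the primes dividing some $w_m\in K^*$ with $m\le n-k$. They have weight at most $\delta d^n\hh+O(nB)$. Add the primes at which $f$ has bad reduction or $P$ is not integral. Add also those above which some root $\theta$ of $P$ satisfies
\[
f^j(\theta)\equiv0\quad(0\le j<e)\qquad\text{or}\qquad\theta\equiv f^j(0)\quad(0\le j\le k).
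\]
None of these congruences is an equality, so the added weight is $O(B)$.

Let $\p\notin S$ divide $P(x)$. Then $x\equiv\theta$ for some root $\theta$, modulo a prime above $\p$, and so $\p$ divides $w_n$. Suppose it divides $w_m$ with $m<n$. Then $m>n-k$. If $m\ge n-e$ we get $f^{m-n+e}(\theta)\equiv0$, and otherwise we get $\theta\equiv f^{n-e-m}(0)$. Both are excluded.

If $P$ is unramified, write $f^e=PA_1/A_2$, where $A_1,A_2\in K[X]$ have height $O(B)$ and are coprime to $P$. Enlarge $S$ by weight $O(B)$, so that outside $S$ the $A_i$ are integral and all $A_i(\theta)$ are units. Then $A_1(x)/A_2(x)$ is a unit at $\p$.
\end{proof}

\section{The Height Uniformity Conjecture and multiplicity one}\label{sec:HU}

We state the conjecture in the form used in \cite[Conjecture 5.4]{L1}.

\begin{conj}[Height Uniformity]\label{conj:HU}
If $F\in K[X]$ is squarefree of degree $q\ge5$, and $x,y\in K$ satisfy $y^2=F(x)$, then $h(x)\le C(K,q)(1+h(F))$.
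\end{conj}

The idea of the next proof comes from Bogomolov and Tschinkel \cite{BT}, who showed that every hyperelliptic curve has an \'etale cover of bounded degree dominating one fixed curve of genus $2$. We use an explicit map of this kind, built from Siegel's differences of square roots.

\begin{proof}[Proof of Theorem \ref{thm:HU}]
Put $B=1+h(F)$. We may assume $F(x)\ne0$. Choose a set $S$ of primes of $K$, of weight $O(B)$, outside which the roots of $F$ are integral, and $2$, the leading coefficient and the differences of the roots are units. Let $L_0$ be the splitting field. Pick five roots $\theta_1,\dots,\theta_5$, and for $i\le4$ set
\[
\xi=\frac1{x-\theta_5},\qquad e_i=\frac1{\theta_i-\theta_5},\qquad\text{so that}\quad\xi-e_i=-e_i\,\frac{x-\theta_i}{x-\theta_5}.
\]
Consider a prime of $L_0$ not above $S$. If $x$ is not integral there, then $\xi-e_i$ is a unit. If $x$ is integral, at most one linear factor of the square $F(x)$ is a nonunit, so $\xi-e_i$ has even valuation. Choosing $s_i=\sqrt{\xi-e_i}$, we conclude that $L=L_0(s_1,\dots,s_4)$ is unramified over $K$ outside $S$. Thus $\log|\Disc L|\ll B$. Put
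\[
z=\frac{(s_1-s_2)(s_3-s_4)}{(s_1-s_3)(s_2-s_4)},\qquad1-z=\frac{(s_1-s_4)(s_2-s_3)}{(s_1-s_3)(s_2-s_4)}.
\]

Let $v$ be the normalized valuation at a prime of $L$ not above $S$. We claim that $v(z)$ and $v(1-z)$ are multiples of $4$. For $i\neq j$, the product $(s_i-s_j)(s_i+s_j)=e_j-e_i$ is a unit. If $v(\xi)\ge0$, every $s_i-s_j$ is therefore a unit. Otherwise all $s_i$ have the same valuation $-m<0$, and $s_i/s_j\equiv\pm1$. This divides the four indices into at most two classes, with $v(s_i-s_j)=m$ within a class and $v(s_i-s_j)=-m$ across classes. If both classes have two elements, the three products appearing in $z$ and $1-z$ have valuations $2m,-2m,-2m$ in some order. In the other cases the three valuations are equal. The claim follows.

Hence $\rad_L(z)\le\frac34h(z)+O(B)$, and Conjecture \ref{conj:bd} gives $h(z)\ll B$. The same holds for the number $z'$ obtained by changing the sign of $s_4$. Now
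\[
zz'=u^2\,\frac{e_4-e_3}{e_4-e_2},\qquad\text{where }u=\frac{s_1-s_2}{s_1-s_3}\ne1,
\]
so $h(u)\ll B$. With $\sigma=s_1-s_2$ we have
\[
2s_1=\sigma+\frac{e_2-e_1}\sigma=\frac\sigma u+\frac{u(e_3-e_1)}\sigma .
\]
Thus $\sigma^2(1-1/u)=u(e_3-e_1)-(e_2-e_1)$. It follows in turn that $\sigma$, $s_1$, $\xi$ and $x$ have height $O(B)$.
\end{proof}

The rest of this section follows the idea of \cite[Proposition 5.5]{L1}, over an arbitrary number field.

\begin{lem}\label{lem:odd}
Assume Conjecture \ref{conj:HU}. If $F\in K[X]$ has at least five simple roots, $x\in K$ and $F(x)\ne0$, then $h(x)\ll_{K,\deg F}r_{\rm odd}(F(x))+1+h(F)$.
\end{lem}

\begin{proof}
Dividing by a square, we may assume that $F$ is squarefree. Write $(F(x))=\mathfrak a\mathfrak b^2$ with $\mathfrak a$ a squarefree integral ideal. Write $\mathfrak b=(y)\mathfrak c$, with $\mathfrak c$ in a fixed set of integral representatives of the class group. Then $D=F(x)/y^2$ generates $\mathfrak a\mathfrak c^2$. By Dirichlet's theorem we can multiply $y$ by a unit so that the archimedean absolute values of $D$ agree up to bounded factors. Then $h(D)=r_{\rm odd}(F(x))+O(1)$. Apply the conjecture to $F/D$.
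\end{proof}

\begin{prop}\label{prop:one}
Assume Conjecture \ref{conj:HU}. Let $f$ be a polynomial, and let $P$ be admissible of level $e$. Suppose that \eqref{eq:half} holds for polynomials of degree $\deg P$, and that $P\circ f^j$ has at least five simple roots for some $0\le j\le3$. Then there is $\delta=\delta(K,d,e)>0$ with
\[
r_1(P(w_{n-e}))\ge\delta d^n\hh-O(B+\hh)
\]
whenever $n\ge e+3$ and $P(w_{n-e})\ne0$.
\end{prop}

\begin{proof}
Put $x=w_{n-e}$ and $y=P(x)$. Lemma \ref{lem:odd} for $P\circ f^j$ at $w_{n-e-j}$, together with \eqref{eq:poles}, gives
\[
r_1(y)+r_{\ge3}(y)\ge\delta'h(x)-O(B+\hh)
\]
with $\delta'=\delta'(K,d,e)>0$. By \eqref{eq:r1} and \eqref{eq:half}, we have $r_1(y)-r_{\ge3}(y)\ge-\epsilon h(x)-O(B+\hh)$. Take $\epsilon=\delta'/2$ and add.
\end{proof}

\begin{lem}\label{lem:quad}
Every $f\in U_2$ other than $x^2+4x$ has an unramified admissible quadratic $P$, of level at most $3$, such that $P\circ f^3$ has at least eight simple roots.
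\end{lem}

\begin{proof}
If $0$ is not periodic, take $P=f$. Otherwise let $y_1,y_2\in K$ be the periodic points with $f(y_1)=0$ and $f(y_2)=y_1$. Put $\eta_i=2\gamma-y_i$, so that $f(\eta_i)=f(y_i)$. Since $c\ne0$, we have $y_1\ne\gamma$. Hence $\eta_1\neq\gamma$, and $\eta_1$ is not periodic. If $\eta_1\ne c$, take $P=f-\eta_1$, of level $2$.

Suppose $\eta_1=c$. Then $\gamma$ is not periodic, so $y_2\neq\gamma$, $\eta_2\ne\gamma$, and $\eta_2$ is not periodic. If $y_1=0$, then $2\gamma=c=-\gamma^2$, which gives $f=x^2+4x$. So $f(\eta_2)=y_1\ne0=f(c)$, and $\eta_2\ne c$. Take $P=f-\eta_2$, of level $3$.

In all cases the two roots $\theta,\theta'$ of $P$ satisfy $f(\theta)=f(\theta')$. They cannot both lie in the orbit of $c$, because $\theta'=f^j(\theta)$ with $j\ge1$ would make $\theta'$ periodic. So one of $f^3-\theta$ and $f^3-\theta'$ is squarefree.
\end{proof}

\section{Bounds on Zsigmondy sets}\label{sec:zsig}

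We begin with an elementary observation. If $T,u\ge0$ and $n=T+\log_d(1+T)+u$, then $n\le(1+T)(3+u)$, and therefore
\begin{equation}\label{eq:elem}
d^{\,n-T}/n\ge d^u/(3+u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $nB+\hh\le2nd^T\hh$, by \eqref{eq:elem} we may assume that
\begin{equation}\label{eq:large}
d^n\hh\ge C'(nB+\hh),
\end{equation}
with $C'=C'(K,d)$ as large as we wish. Then $n$ is large. For bounded $j$, the height of $w_{n-j}$ is a large multiple of $B$. So $w_{n-j}$ differs from $0$, $\infty$, the critical values, and the roots of the polynomials $P$ used below.

It suffices to find an admissible $P$, of level $e\le6d$, with
\begin{equation}\label{eq:crit}
r(P(w_{n-e}))\ge\delta d^n\hh-O(B+\hh),\qquad\delta=\delta(K,d)>0.
\end{equation}
Indeed, by Proposition \ref{prop:old} the primitive prime divisors of $w_n$ then have weight at least
\begin{equation}\label{eq:weight}
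\tfrac12\delta d^n\hh-O(nB+\hh),
\end{equation}
which is positive by \eqref{eq:large}. If $P$ is unramified and \eqref{eq:crit} holds for $r_1$, the same bound applies to the primitive prime divisors of multiplicity $1$.

In case (i), let $\beta\in\PP^1(K)$ be a critical value, take $P$ from Lemma \ref{lem:adm}, and put $x=w_{n-e}$. If $x\equiv\beta$ at a prime of good reduction, then $w_{n-e-1}$ is congruent to a point of $f^{-1}(\beta)$. This set is the zero set of a binary form over $K$ of degree at most $d-1$ and height $O(B)$. So the primes at which $x\equiv\beta$ have weight at most
\[
(d-1)h(w_{n-e-1})+O(B)=(1-1/d)h(x)+O(B).
\]
Lemma \ref{lem:rad} with $\epsilon=1/(2d)$ gives $r(P(x))\ge h(x)/(2d)-O(B)$, which proves \eqref{eq:crit}.

In case (ii), \eqref{eq:crit} follows from Lemmas \ref{lem:adm} and \ref{lem:radbd}. If $f$ is a polynomial that is not dynamically ramified, choose $P$ unramified. Theorem \ref{thm:HU} and Proposition \ref{prop:one}, with $j=0$, then give \eqref{eq:crit} for $r_1$.
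\end{proof}

We next locate the Zsigmondy set of a monic polynomial $f(x)=g(x-\gamma)+\gamma$. For $f\in U_d$ we have $g=x^d+c-\gamma$. From now on put
\[
x_m=g^m(\alpha-\gamma)=w_m-\gamma,\qquad B=1+h(g)+h(\gamma),\qquad T=\log_d^+(B/\hh).
\]
As $1+h(f)\ll_dB$, the preceding estimates remain valid with this $B$. Proposition \ref{prop:lang}, or Lemma \ref{lem:langs}, gives
\begin{equation}\label{eq:T}
1+h(g)\le d^b\hh,\qquad\text{and hence}\qquad T\le\mu(f)+b+1.
\end{equation}
So Theorem \ref{thm:main} and Corollary \ref{cor:monic} follow from the next statement.

\begin{thm}\label{thm:window}
Under the hypotheses of Theorem \ref{thm:main} or Corollary \ref{cor:monic}, and with the dependence of $C$ stated there:
\begin{enumerate}
\item[(1)] $w_n$ has a primitive prime divisor for all $n>T+\log_d(1+T)+C$. It can be chosen of multiplicity $1$ in cases \textup{(c)} and \textup{(d)} of Theorem \ref{thm:main}.
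\item[(2)] At most three elements of $Z(f,\alpha)$ are smaller than $T-\log_d(1+T)-C$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) First let $f\in U_d$, where either $d\ge4$, or $d=3$ and $f(0)\ne0$. In this case implied constants depend only on $K$. Put $X=d^{n-1}\hh$. By Lemma \ref{lem:local}, both $h(x_m)$ and $h(w_m)$ are $d^m\hh+O(B)$. In particular, $w_n\ne0$ in the stated range. Also $r_\infty(x_{n-1})\le h(x_0)+h(g)\ll B+\hh$. Applying Lemma \ref{lem:uni} to $w_n=x_{n-1}^d+c$ gives
\[
r_1(w_n)\ge\bigl(\tfrac{11}{12}d-2\bigr)X-O(dB+\hh).
\]
If $d\ge4$, the main term is at least $\frac53X$, while the primes dividing earlier terms have weight at most $\sum_{m<n}h(w_m)\le\frac43X+O(nB)$. If $d=3$, the main term is $\frac34X$. A prime at which $f$ is integral, and which divides both $w_{n-1}$ and $w_n$, divides $f(0)\neq0$. So the imprimitive prime divisors of $w_n$ have weight at most
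\[
\sum_{m\le n-2}h(w_m)+O(B)\le\tfrac12X+O(nB).
\]
In both cases the primitive prime divisors of multiplicity $1$ have weight at least $\frac14X-O((d+n)B+\hh)$. This is positive once $d^{\,n-T}/n$ exceeds a constant times $d^2$. By \eqref{eq:elem}, that holds in the stated range with $C$ independent of $d$.

In all remaining cases the constant may depend on $d$, so Theorem \ref{thm:general} provides a primitive prime divisor. For multiplicity $1$ we must verify \eqref{eq:crit} for $r_1$ and an unramified $P$. When $d=2$, this follows from Lemma \ref{lem:quad} and Proposition \ref{prop:one}.

Let $d=3$ and $f(0)=0$. Then $P(x)=f(x)/x$ is admissible of level $1$ and unramified. Its two roots $\theta,\theta'$ lie in $K'=K(\sqrt{-3})$, and we label them so that $\theta\ne c$. Apply Lemma \ref{lem:uni} over $K'$ to
\[
w_{n-1}-\theta=x_{n-2}^3+(c-\theta).
\]
The primes of $K'$ dividing this number exactly once have weight at least $\frac34h(x_{n-2})-O(B+\hh)$. Those at which $\theta-\theta'$ is a unit divide $P(w_{n-1})$ exactly once, and then so do the primes of $K$ below them. This proves \eqref{eq:crit} for $r_1$.

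(2) At most one index has $w_n=0$. Let $n_1<n_2<n_3=n$ be elements of $Z(f,\alpha)$ with $u_i=w_{n_i}\ne0$. Put $R=d^{n+b}\hh\ge1$. By \eqref{eq:T}, $h(x_m)\ll R$ for all $m\le n$. Here and below, the implied constants depend only on $K$ when $f\in U_d$.

Each prime dividing $u_i$ divides some earlier $w_m$, and hence divides $x_{n_i}-x_m$. So $r(u_i)\ll nR$. The differences $u_i-u_j$ have height $O(R)$. Consider
\[
z=\frac{u_1(u_2-u_3)}{u_2(u_1-u_3)},\qquad1-z=\frac{u_3(u_1-u_2)}{u_2(u_1-u_3)}.
\]
At a prime that divides no $u_i$ and at which the differences are units, the three $u_i$ have equal valuations. Thus $\rad(z)\ll nR$, and Conjecture \ref{conj:abc} gives $h(z)\ll nR$. The same bound follows in turn for the heights of
\[
u_1/u_2,\qquad u_2=\frac{u_1-u_2}{u_1/u_2-1},\qquad\gamma=u_2-x_{n_2}.
\]
Therefore $B\ll nd^{n+b}\hh$, that is, $T\le n+\log_dn+C$. If $n\le T$, this gives $n\ge T-\log_d(1+T)-C$, and for $n>T$ that inequality is trivial.
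\end{proof}

\section{An application to Galois uniformity}\label{sec:gal}

Let $f=(x-\gamma)^2+c\in K[x]$ be \emph{stable}, meaning that all its iterates are irreducible over $K$. Let $K_n$ be the splitting field of $f^n$. The group $G_K(f)=\varprojlim\mathrm{Gal}(K_n/K)$ embeds in the iterated wreath product $[C_2]^\infty$. For $K=\Q$ or $K$ imaginary quadratic, the next result is the quadratic case of \cite[Theorem 1.4]{L1}, whose deduction we follow.

\begin{cor}
Let $K$ be any number field. Assume Conjecture \ref{conj:bd}, or only Conjectures \ref{conj:abc} and \ref{conj:HU}. For each $\tau\ge0$, the index of $G_K(f)$ in $[C_2]^\infty$ is bounded over all stable $f=(x-\gamma)^2+c\in K[x]$ with $\gamma$ wandering and $\nu(f)\le\tau$.
\end{cor}

\begin{proof}
Stability implies that $f\in U_2$, that $f\ne x^2+4x$, and that $f^m(\gamma)\ne0$ for all $m\ge1$. The primes that divide $2$ or are poles of $\gamma$ or $c$ have weight $O(B)$. By \eqref{eq:weight} and \eqref{eq:T}, there is $n_0(K,\tau)\ge2$ such that for $n>n_0$ the number $f^n(\gamma)$ has a primitive prime divisor $\p$ of multiplicity $1$ outside this set.

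Up to sign, the discriminant of $f^{n-1}$ is a product of powers of $2$ and of the $f^m(\gamma)$ with $m<n$. So $\p$ is unramified in $K_{n-1}$, and $f^n(\gamma)$ is not a square there. For stable $f$, this implies $[K_n:K_{n-1}]=2^{2^{n-1}}$ (see \cite[Lemma 7.1]{L1}, which goes back to \cite{St}). The index is therefore at most $2^{2^{n_0}}$.
\end{proof}

\end{document}
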